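# Sub-Recoil Lithium from Narrow-Line Laser Cooling in a Shaped Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that ultraviolet (uv) narrow-line cooling of $^6$Li can reach far below its Doppler and recoil temperatures if it is performed in a long-period lattice of narrow wells, which is then removed adiabatically. For a thermal gas at temperature $T$ in a lattice of depth $U$, the lowest final temperature over all well shapes is asymptotically $1.89\,T e^{-2U/3k_BT}$, compared with $k_BT^2/U$ for a sinusoid. Applied to the 59 μK cloud of $5\times10^8$ atoms of Duarte *et al.*, eight standing waves per axis give a temperature below 1.5 μK and a phase-space density of at least $3.6\times10^{-3}$, with no increase in mean optical depth. The best measured $^6$Li values are 33 μK and $3.3\times10^{-4}$. We also bound the phase-space density of a cloud of any shape at given optical depth, and show that the lattice approaches this bound within a constant factor for arbitrarily large atom number. These results are predictions of a thermal, loss-free model. No experiment is reported.

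---

Every all-optical route to a quantum gas starts from a laser-cooled cloud. A colder cloud can be held in a shallower and therefore larger trap. At fixed laser power and fixed ratio of depth to temperature, the volume of a Gaussian-beam trap grows as $T^{-2}$. A higher phase-space density also shortens the evaporation that follows.

Two effects limit this starting point. Linewidth and photon recoil set a floor on the temperature of Doppler cooling [1,2]. Reabsorption of scattered photons limits the density [3]. For a Gaussian cloud of $N$ atoms held at fixed optical depth, the phase-space density falls as $N^{-1/2}$.

Lithium is a difficult case because its excited-state hyperfine structure is unresolved. Duarte *et al.* [4] used the $2S_{1/2}\to3P_{3/2}$ line at 323 nm to cool $5\times10^8$ atoms to 59 μK, at a phase-space density of $2.3\times10^{-5}$. They showed that the cooling continues in a 1070 nm trap, which is nearly magic for this line [5]. Sebastian *et al.* [6] later reached $3.3\times10^{-4}$ with $10^8$ atoms and, at other settings, 33 μK. Gray molasses gives about 40 μK for $^6$Li [7] and 25 μK for $^7$Li [8]. These are the best values we know of for large clouds, although individually pinned atoms can be sideband cooled further [9]. Little room is left on the uv line itself, whose Doppler and recoil temperatures are 18 μK and 15 μK.

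Conservative potentials offer a way around such limits. Adiabatic release from a standing wave was demonstrated with lithium in one dimension [10] and with cesium in three [11,12]. For a deep sinusoid, the band-mapping formula of Ref. [11] gives a final temperature $k_BT^2/U$. It is also known that a narrow dimple raises the local phase-space density by a Boltzmann factor [13], that arrays of microtraps can be loaded to high density [14], and that the trap geometry affects reabsorption [15].

In this paper we combine these ideas and determine how far they can go. We find the optimal dependence of the final temperature on lattice depth, including its constant, and give a sum of standing waves that comes close to it. We then bound the optical depth that the lattice adds, and the phase-space density that any geometry can reach.

The proposed sequence has three steps. A lattice $V(x)+V(y)+V(z)$ of period $a$, with $0\le V\le U$, is raised while the uv light cools the cloud. The uv light is then extinguished. Finally the lattice is lowered slowly, so that the atoms spread out to fill their own cells. Our model makes three assumptions:

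1. The lattice is magic, and the cooled gas is a classical thermal gas at temperature $T$, as in the usual theory of trap loading [16].
2. The shape of the cloud affects $T$ only through its mean optical depth.
3. No atoms are lost, and collisions are negligible during the release.

Their range of validity is discussed at the end.

In a thermal gas the lattice does not change the energy balance of Doppler cooling, which involves only the velocity distribution [1]. Let $\Gamma=2\pi\times754$ kHz be the linewidth. Let $\xi$ be the Doppler shift and $\Delta$ the red detuning from the recoil-shifted resonance, both in units of $\Gamma/2$. Weak light is absorbed at a rate proportional to $1/[(\xi-\Delta)^2+1]$. Averaging over a Gaussian distribution of $\xi$ with rms width $s$ gives the energy change per absorbed photon,

$$
Q-\frac{\hbar\Gamma}{2}\left[\Delta-\frac{\operatorname{Im}W(\zeta)}{\operatorname{Re}W(\zeta)}\right],\qquad \zeta=\frac{\Delta+i}{\sqrt2\,s}. \tag{1}
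$$

Here $W$ is the Faddeeva function and $Q$ is the recoil heating per cycle. In 79% of the cycles the atom decays by a cascade of photons at 2.69 μm, 813 nm and 671 nm, so that $Q/k_B=23$ μK. Each rescattering of a 671 nm photon adds 7 μK.

For $\Delta=5$ and $T=59.7$ μK we have $\zeta=1.5+0.3i$ and $W=0.1739+0.3917i$ [17]. The second term of Eq. (1) then removes 50 μK per cycle. The light can therefore hold a thermal gas at 60 μK with up to three rescatterings per cycle. We take $T=60$ μK, close to the value measured in Ref. [4].

The release is described by the ordering of states. At fixed quasimomentum, away from the zone center and edge, the bands of a one-dimensional lattice never cross. A slow ramp therefore conserves the number of states below a given state [11]. When the level spacing is small compared with $k_BT$, this number is measured by phase-space area.

Write $v=V/k_BT$, $u=U/k_BT$ and $\epsilon=E/k_BT$, where $E$ is the energy along one axis. Let $\langle\cdot\rangle$ denote the average over a period, let $y_+=\max(y,0)$, and define

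$$
j(\epsilon)=\big\langle(\epsilon-v)_+^{1/2}\big\rangle,\qquad Z=\langle e^{-v}\rangle,\qquad g=\int_0^\infty\epsilon^{3/2}e^{-\epsilon}d\epsilon=\frac{3\sqrt\pi}{4}.
$$

The area per period below energy $E$ is $2a\sqrt{2mk_BT}\,j$, so the atom ends with momentum $|p|=\sqrt{2mk_BT}\,j$. The thermal weight is $e^{-\epsilon}dj$, whose integral is $\sqrt\pi Z/2$. We define the final temperature $T_f$ by setting $k_BT_f$ equal to the mean of $p^2/m$, as in a time-of-flight measurement. Integration by parts gives

$$
\frac{T_f}{T}=\frac AZ,\qquad A=\frac1g\int_0^\infty j^3e^{-\epsilon}\,d\epsilon. \tag{2}
$$

Equation (2) counts every atom, including those not bound in a well. For harmonic wells with the curvature of a sinusoid it gives the known result $T_f/T=1/u$.

Table I shows the predicted performance for the lattice

$$
V=U\left[1-\cos^{2M}\frac{\pi x}{a}\right]=4^{1-M}U\sum_{l=1}^{M}\binom{2M}{M-l}\sin^2\frac{l\pi x}{a}. \tag{3}
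$$

This is a sum of $M$ mutually incoherent standing waves with total depth below $2U$, of the kind used in Fourier synthesis of optical potentials [18]. We take $a=8$ μm and $U/k_B=600$ μK, so that $u=10$. A single sinusoid of this depth would give about 6 μK. The rest of the paper derives the tabulated bounds and the limits on improving them.

**Table I.** Temperature, peak density $n_0$ and peak phase-space density $n_0\lambda_T^3$, where $\lambda_T=h/\sqrt{2\pi mk_BT}$. The last two rows are predictions for the released cloud. In both, the mean optical depth during cooling is no larger than that of the first row.

| | $N$ | Temperature (μK) | $n_0$ (cm$^{-3}$) | $n_0\lambda_T^3$ |
|---|---|---|---|---|
| Measured [4] | $5\times10^8$ | 59 | $2.9\times10^{10}$ | $2.3\times10^{-5}$ |
| Measured [6] | $1\times10^8$ | 47 | $\approx3\times10^{11}$ | $3.3\times10^{-4}$ |
| Eq. (3), $M=4$ | $5\times10^8$ | $\le2.72$ | $2.2\times10^{10}$ | $\ge1.7\times10^{-3}$ |
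| Eq. (3), $M=8$ | $5\times10^8$ | $\le1.47$ | $1.8\times10^{10}$ | $\ge3.6\times10^{-3}$ |

A key to this performance is the shape of the wells. Narrower wells expand more on release, but they leave more atoms unbound, and those atoms stay hot. The best compromise is exponential in the depth. With $K=3\cdot2^{-2/3}e^{-2u/3}\simeq1.89\,e^{-2u/3}$ and $u>0$, we show that

$$
\frac{1}{K^{-1}+1+2u/3}\;\le\;\inf_{0\le V\le U}\frac{T_f}{T}\;\le\;K+e^{-u}\left[4\sqrt{\frac{u+2}{\pi}}+(3+2u)\,\phi\right], \tag{4}
$$

where $\phi=(e^{-u}/2)^{1/3}$. Both sides are asymptotic to $K$ at large $u$. For $T=60$ μK and $u=10$, the optimum lies between 0.14 and 0.17 μK.

To obtain the lower bound, write $j=(\epsilon-u)_+^{1/2}+j_1$. Since $v\le u$, we have $j_1\ge0$, and hence

$$
A\ge e^{-u}+\frac1g\int_0^\infty j_1^3e^{-\epsilon}d\epsilon .
$$

For a constant $c\ge0$, direct integration gives $\int(\epsilon-c)_+^{1/2}\,\epsilon\,e^{-\epsilon}d\epsilon=g\,e^{-c}(1+2c/3)$. Applying this with $c=v(x)$ and with $c=u$ yields

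$$
\int_0^\infty j_1\,\epsilon\,e^{-\epsilon}d\epsilon\ge g\,y,\qquad y=\left[Z-e^{-u}(1+2u/3)\right]_+ .
$$

By Hölder's inequality, the left side is at most $g^{2/3}\left(\int j_1^3e^{-\epsilon}d\epsilon\right)^{1/3}$. Therefore

$$
A\ge y^3+\tfrac12e^{-u}+\tfrac12e^{-u}\ge Ky,
$$

where the last step is the inequality of arithmetic and geometric means. We also have $A\ge e^{-u}$. Together these give

$$
Z\le y+e^{-u}(1+2u/3)\le A\,(K^{-1}+1+2u/3),
$$

which is the left side of Eq. (4).

To obtain the upper bound, let $V=0$ on a fraction $\phi$ of the period and $V=U$ elsewhere. This potential is a limit of smooth single wells. It has $Z\ge\phi$ and $j\le\phi\sqrt\epsilon+(\epsilon-u)_+^{1/2}$. We expand the cube and use Jensen's inequality in the form $\int_0^\infty\sqrt{u+t}\;te^{-t}dt\le\sqrt{u+2}$. The result is

$$
A\le\phi^3+e^{-u}\left[1+\frac{3\phi\sqrt{u+2}}{g}+\phi^2(3+2u)\right].
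$$

Dividing by $\phi$ gives the right side of Eq. (4), because $\phi^2+e^{-u}/\phi=K$.

Flat wells are an idealization, but the lattice of Eq. (3) attains the same exponent. With $\theta=\pi x/a$ and $|\theta|\le\pi/2$,

$$
u\,(1-e^{-M\theta^2})\le v\le uM\theta^2 .
$$

The right inequality gives $Z\ge(\pi Mu)^{-1/2}$. Here we omit a Gaussian tail whose relative size is below $e^{-98}$ for $Mu\ge40$. The left inequality bounds the turning point at energy $t\le u$:

$$
\theta(t)\le\sqrt{\frac{t}{Mu}}\;\Theta(t/u),\qquad \Theta(z)^2=-\frac{\ln(1-z)}{z}.
$$

Since $j=\pi^{-1}\int_0^\epsilon\theta(t)(\epsilon-t)^{-1/2}dt$, we have for $\epsilon\le u$

$$
j\le\frac{\epsilon\,f(\epsilon/u)}{2\sqrt{Mu}},\qquad f(z)=\frac2\pi\int_0^1\Theta(zr)\sqrt{\frac{r}{1-r}}\,dr. \tag{5}
$$

The function $\Theta^{-2}=\int_0^1(1-z)^r\,dr$ has constant term 1, and all its other Taylor coefficients are negative. Hence $\Theta=1+z/4+\dots$ and $f=1+3z/16+\dots$ have only positive coefficients.

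At $\epsilon=u$, the bound in Eq. (5) is the value of $j$ for the Gaussian well extended to all $\theta$. This value is

$$
j_u=\frac1\pi\int_{-\infty}^\infty\sqrt u\,e^{-M\theta^2/2}d\theta=\sqrt{\frac{2u}{\pi M}} .
$$

It follows that $f(1)=\sqrt{8/\pi}$, and positivity of the coefficients then gives $f\le1+3z/16+0.41z^2$ on $[0,1]$.

For $\epsilon>u$ we have $j\le j_u+\sqrt{\epsilon-u}$. By Minkowski's inequality, this range contributes at most $e^{-u}(j_u+g^{1/3})^3$ to the integral in Eq. (2). Adding the two ranges gives

$$
\frac{T_f}{T}\le\frac{C(u)}{Mu}+\frac43\sqrt{Mu}\;e^{-u}\left(j_u+g^{1/3}\right)^3, \tag{6}
$$

$$
C(u)=\frac16\int_0^\infty\epsilon^3\left(1+\frac{3\epsilon}{16u}+\frac{0.41\,\epsilon^2}{u^2}\right)^3e^{-\epsilon}d\epsilon .
$$

Term-by-term integration gives

$$
C(10)=1+0.2250+0.2671+0.0561+0.0460+0.0064+0.0042<1.605 .
$$

The two terms of Eq. (6) are $0.04013$ and $0.00504$ for $M=4$, and $0.02006$ and $0.00428$ for $M=8$. These give the temperatures in Table I.

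At large $u$, choosing $Mu\simeq(2e^u/\sqrt\pi)^{2/3}$ makes the right side of Eq. (6) asymptotic to $\pi^{1/3}K$. Sums of standing waves therefore come within a factor of 1.47 of the optimum.

The well frequencies $\omega=(\pi/a)\sqrt{2MU/m}$ are $2\pi\times161$ kHz and $2\pi\times228$ kHz for the two lattices. For harmonic wells, the relative quantum correction to Eq. (2) is $(\hbar\omega/k_BT)^2/12$, which is below 0.3% here. A released atom crosses a cell in about 0.2 ms. A ramp lasting a few milliseconds is thus slow on the scale of a cell, but leaves the millimeter-sized envelope almost unchanged.

Equally important is that compression within each cell adds little optical depth. A photon emitted isotropically by a randomly chosen atom sees the mean optical depth

$$
\tau=\frac\sigma N\iint\frac{n(\mathbf r)\,n(\mathbf r')}{4\pi|\mathbf r-\mathbf r'|^2}\,d^3r\,d^3r'=\frac\sigma N\int\frac{d^3q}{(2\pi)^3}\,\frac{\pi\,|\hat n(\mathbf q)|^2}{2q}, \tag{7}
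$$

where $\sigma$ is the reabsorption cross section. Its value drops out of our comparisons. An isotropic Gaussian cloud of rms radius $R$ has $\tau_0=\sigma N/8\pi R^2$.

In the lattice, this envelope is multiplied by a periodic function $\mu\ge0$ of unit mean. Let $\mu_{\mathbf l}$ be its Fourier coefficient at $\mathbf G=2\pi\mathbf l/a$, with $\mathbf l\in\mathbb Z^3$. Then $\hat n$ is a sum of Gaussian peaks, whose overlaps are exponentially small in $(R/a)^2$. The average of $1/q$ over a spherical peak centered at $\mathbf G$ is at most $1/G$, by Newton's shell theorem. Hence $\tau=\tau_0+\tau_1$, with

$$
\frac{\tau_1}{\tau_0}\le\frac{a}{4\sqrt\pi\,R}\,S,\qquad S=\sum_{\mathbf l\ne0}\frac{|\mu_{\mathbf l}|^2}{|\mathbf l|}. \tag{8}
$$

The coefficients obey $|\mu_{\mathbf l}|\le1$, and Parseval's identity gives $\sum|\mu_{\mathbf l}|^2=P=(\langle e^{-2v}\rangle/Z^2)^3$. There are $24k^2+2$ vectors with $\max_i|l_i|=k$, and each has $|\mathbf l|\ge k$. Thus, for any integer $L\ge1$,

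$$
S\le\frac{P-1}{L}+\sum_{k=1}^{L}(24k^2+2)\left(\frac1k-\frac1L\right). \tag{9}
$$

To bound $P$, note that $\cos\theta$ is a convex function of $\theta^2$ for $|\theta|\le\pi/2$, so $v$ is concave in $\theta^2$. It remains concave if it is continued by the constant $u$ beyond $\pi/2$. Hence $v(\sqrt2\,\theta)\le2v(\theta)$, which gives

$$
\langle e^{-2v}\rangle\le\frac{Z}{\sqrt2}+\left(1-\frac1{\sqrt2}\right)e^{-u}.
$$

With $Z^{-1}\le\sqrt{\pi Mu}$, this yields $P\le499$ for $M=4$ and $P\le1410$ for $M=8$. Taking $L=4$ and $L=6$ in Eq. (9) gives $S\le187$ and $S\le378$. The ratio $\tau_1/\tau_0$ is therefore at most $26.4\,a/R$ and $53.4\,a/R$.

We model the cloud of Ref. [4] as an isotropic Gaussian, for which the reported $N$ and $n_0$ imply $R=1.03$ mm. Enlarging it by 10% for $M=4$, or by 17% for $M=8$, multiplies the total optical depth by at most

$$
\frac{1.187}{1.10^2}<1\qquad\text{or}\qquad\frac{1.355}{1.17^2}<1 .
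$$

The densities and phase-space densities in Table I include this enlargement.

We next ask whether some other geometry could do much better. For a thermal cloud with any smooth density profile, define

$$
\rho_S=\lambda_T^3\exp\left(\frac1N\int n\ln n\,d^3r\right),\qquad I=\frac1N\int\frac{|\nabla n|^2}{n}\,d^3r .
$$

The motional entropy per atom is $k_B(5/2-\ln\rho_S)$, so no adiabatic manipulation can increase $\rho_S$. For a Gaussian cloud, $\rho_S$ is $e^{-3/2}$ times the peak phase-space density. The Fisher information $I$ measures the stiffness of the confinement, and equals $3/b^2$ for harmonic wells of rms width $b$. We show that

$$
\rho_S\le\frac{\sqrt2}{\pi}\,\frac{\lambda_T^3\,\tau\sqrt I}{\sigma}. \tag{10}
$$

Let $n_t$ be $n$ convolved with a Gaussian of variance $t$ along each axis. By de Bruijn's identity, the entropy of $n_t/N$ grows with $t$ at a rate equal to half its Fisher information. That information does not increase under convolution [19]. Combining these facts with Jensen's inequality gives

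$$
\frac1N\int n\ln n\le\frac{tI}{2}+\frac1N\int n_t\ln n_t\le\frac{tI}{2}+\ln\left(\frac1N\int n_t^2\right).
$$

Since $q\,e^{-q^2t}\le(2et)^{-1/2}$, Parseval's identity and Eq. (7) give

$$
\frac1N\int n_t^2\le\frac{2\tau}{\pi\sigma\sqrt{2et}} .
$$

Setting $t=1/I$ proves Eq. (10).

The lattice reaches a fixed fraction of this ceiling however large the cloud is. Hold $\tau_0$ and the well width $b=a/(\pi\sqrt{2Mu})$ fixed, and let $N$ grow, so that $R\propto N^{1/2}$. Choose $a\propto N^{1/6}$ and $u=2\ln(a/b)$. The wells then become harmonic, and the unbound fraction vanishes as $b/a$.

In this limit $|\mu_{\mathbf l}|^2\to e^{-G^2b^2}$, the sum in Eq. (8) becomes an integral, and the bound there becomes an equality. With $n_0$ the peak density of the envelope,

$$
\tau_1\simeq\frac{\sigma n_0a^3}{2^{3/2}\,8\pi b^2},\qquad
\rho_S\simeq\frac{\lambda_T^3\,n_0\,e^{-3/2}a^3}{(2\pi e)^{3/2}b^3}=\frac{8e^{-3}}{\sqrt\pi}\,\frac{\lambda_T^3\,\tau_1}{\sigma b}. \tag{11}
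$$

Both quantities are independent of $N$, and $\rho_S$ is $0.29\,\tau_1/\tau$ times the bound of Eq. (10). The $N^{-1/2}$ decline of a single Gaussian cloud is thus removed by a depth that grows only as $\tfrac13k_BT\ln N$.

The weakest assumption of the model is thermal equilibrium. It holds when elastic collisions are fast compared with photon scattering. Collisionless narrow-line cooling, however, produces non-Gaussian tails [2], which would increase the unbound fraction. Equation (5) does not depend on the distribution, and for the bound atoms it gives

$$
k_BT_f\le\frac4\pi\,\frac{\overline{E^2}}{MU}\le\frac4\pi\,\frac{\overline E}{M},
$$

where the bar denotes an average over those atoms. A mean energy of $k_B\times60$ μK per axis is enough to guarantee $T_f<10$ μK for $M=8$. Without equilibrium, we have no bound on the unbound fraction.

Three further effects lie outside the model, and for them we give only estimates.

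- **Loss.** The mean density seen by an atom during cooling is $n_0P/2^{3/2}$, at most about $4\times10^{12}$ and $9\times10^{12}$ cm$^{-3}$ for the two lattices. The two-body coefficient $1.3\times10^{-10}$ cm$^3$/s measured in Ref. [6] then implies loss rates of 0.5 and 1.2 ms$^{-1}$. The cooling must be brief or the cloud more dilute, and either choice makes collisional equilibrium harder to maintain. Dilution lowers the phase-space density but does not change $T_f$ in the model.
- **Residual light shifts.** The $3S$ level of the cascade is not magic. Its polarizability at 1070 nm is about $-3.7$ times that of the ground state [5]. Over its 30 ns lifetime this adds roughly 4 to 7 μK per cascade, comparable to one rescattering in Eq. (1). Tensor shifts of the $3P_{3/2}$ level must also be controlled.
- **Power.** Covering the whole cloud at 1070 nm takes of order $10^5$ W per axis. Light tuned 10 GHz above the D2 line would take about 10 W per axis. Such light is not magic and would have to be alternated with the cooling light [20], a variant we have not analyzed.

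In summary, the model predicts that narrow-line cooling in a shaped lattice yields $5\times10^8$ lithium atoms below 1.5 μK. This is 40 times colder than the cloud of Ref. [4], at more than 150 times its phase-space density. It also improves on the best measured $^6$Li temperature and phase-space density by factors of 22 and 11. Three features account for this gain: (1) in a magic lattice, the narrow line removes the heat of compression at a low temperature; (2) narrow wells turn the lattice depth into an exponential cooling factor, whose optimum is given by Eq. (4); and (3) compression within small cells adds little optical depth, so that the ceiling of Eq. (10) can be approached for any atom number. Such a cloud could be loaded into a much larger optical trap. We have not modeled the subsequent evaporation, and make no claim about the final number of degenerate atoms or the cycle time.

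---

[1] D. J. Wineland and W. M. Itano, Phys. Rev. A **20**, 1521 (1979).

[2] Y. Castin, H. Wallis, and J. Dalibard, J. Opt. Soc. Am. B **6**, 2046 (1989).

[3] D. W. Sesko, T. G. Walker, and C. E. Wieman, J. Opt. Soc. Am. B **8**, 946 (1991).

[4] P. M. Duarte, R. A. Hart, J. M. Hitchcock, T. A. Corcovilos, T.-L. Yang, A. Reed, and R. G. Hulet, Phys. Rev. A **84**, 061406(R) (2011).

[5] M. S. Safronova, U. I. Safronova, and C. W. Clark, Phys. Rev. A **86**, 042505 (2012).

[6] J. Sebastian, Ch. Gross, K. Li, H. C. J. Gan, W. Li, and K. Dieckmann, Phys. Rev. A **90**, 033417 (2014).

[7] A. Burchianti *et al.*, Phys. Rev. A **90**, 043408 (2014).

[8] K. Kim, S. Huh, K. Kwon, and J.-y. Choi, Phys. Rev. A **99**, 053604 (2019).

[9] M. F. Parsons *et al.*, Phys. Rev. Lett. **114**, 213002 (2015).

[10] J. Chen, J. G. Story, J. J. Tollett, and R. G. Hulet, Phys. Rev. Lett. **69**, 1344 (1992).

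[11] A. Kastberg, W. D. Phillips, S. L. Rolston, R. J. C. Spreeuw, and P. S. Jessen, Phys. Rev. Lett. **74**, 1542 (1995).

[12] S. L. Winoto, M. T. DePue, N. E. Bramall, and D. S. Weiss, Phys. Rev. A **59**, R19 (1999).

[13] P. W. H. Pinkse *et al.*, Phys. Rev. Lett. **78**, 990 (1997); D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **81**, 2194 (1998).

[14] D. Boiron *et al.*, Phys. Rev. A **57**, R4106 (1998); R. Newell, J. Sebby, and T. G. Walker, Opt. Lett. **28**, 1266 (2003).

[15] Y. Castin, J. I. Cirac, and M. Lewenstein, Phys. Rev. Lett. **80**, 5305 (1998).

[16] K. M. O'Hara, S. R. Granade, M. E. Gehm, and J. E. Thomas, Phys. Rev. A **63**, 043403 (2001).

[17] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1965), Table 7.9.

[18] G. Ritt, C. Geckeler, T. Salger, G. Cennini, and M. Weitz, Phys. Rev. A **74**, 063622 (2006).

[19] A. J. Stam, Inf. Control **2**, 101 (1959).

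[20] N. R. Hutzler, L. R. Liu, Y. Yu, and K.-K. Ni, New J. Phys. **19**, 023007 (2017).
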